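\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rmk}{Remark}
\renewcommand\labelenumi{(\theenumi)}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\be[1]{\mathcal B(#1)}
\newcommand\ip[2]{\langle#1,#2\rangle}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\PZ{\Psi_{\Z}}
\newcommand\PR{\Psi_{\R}}
\newcommand\standing[1]{\begin{center}\fbox{\parbox{.88\textwidth}{\centering#1}}\end{center}}

\title{Minimal partitions with several given cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a finite set of moduli with least common multiple $M$, and prescribe an $s$-core for each $s\in S$. For two coprime moduli, Fayers found the least size of a partition with the prescribed cores, and described the partitions of that size by $(0,1)$-matrices. We give a formula for arbitrary $S$, and classify the sets $S$ for which it is always exact; for these sets the minimal partitions correspond to $(0,1)$-arrays.

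For any number of pairwise coprime moduli we prove that the formula is correct to within $27M\log_2M$, which leaves only logarithmically many possible values. This error is best possible apart from the logarithm, and finding the exact value is NP-hard already for three primes.
\end{abstract}

\section{Introduction}

The \emph{$s$-core} of a partition is what remains when rim hooks of length $s$ are stripped off for as long as possible. For prime $s$ it determines the $s$-block of the corresponding character of the symmetric group, so comparing cores for different moduli is a way of comparing blocks for different primes. Most work in this direction concerns two moduli. Anderson \cite{and} counted the partitions which are cores for two coprime moduli, Olsson and Stanton \cite{os} determined when an $s$-block lies inside a $t$-block, and Fayers \cite{f14} characterised the partitions determined by their size and two of their cores. More recently, Seethalakshmi and Spallone \cite{ss} counted by length the $\operatorname{lcm}(s,t)$-cores with a given $s$-core and $t$-core.

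Our starting point is the main theorem of \cite{f}. For coprime $s$ and $t$, it gives the least size of a partition with a given $s$-core and $t$-core, together with a bijection between the partitions of that size and a class of $(0,1)$-matrices. Here we replace $\{s,t\}$ by an arbitrary finite set $S$ with least common multiple $M$. The sizes of the partitions with given cores $\si=(\si_s)_{s\in S}$ form a progression $m_\si,m_\si+M,m_\si+2M,\dots$, and the problem is to find $m_\si$. We know of no earlier solution for three or more moduli.

We define a lower bound $m^*_\si$ for $m_\si$ as the maximum of an explicit concave function, and we determine how accurate it is. The formula $m_\si=m^*_\si$ holds for all $\si$ precisely when $S$ has at most two maximal elements under divisibility, or has three, $s,t,u$, such that $u=M/2$, or $u=M/3$ and $s\mid2t$ (Theorem~\ref{exact}). These are also precisely the sets for which Fayers's description of the minimal partitions survives, in the sense explained in Section~\ref{formula}. For pairwise coprime moduli $s_1>\dots>s_k$ we prove (Theorem~\ref{main}) that
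\[
m^*_\si\leqslant m_\si\leqslant m^*_\si+M\min\bigl\{27\log_2(s_2\cdots s_{k-1}),\ 2(s_3+\dots+s_k)\bigr\}.
\]
The error term vanishes when $k=2$. For any $S$ the error is at most $M^{2+o(1)}$ (Theorem~\ref{general}). In Section~\ref{sharp} we show that both exponents of $M$ are optimal, and that it is NP-complete to decide whether three blocks of a symmetric group, for different primes, have a character in common. We have not been able to decide whether the logarithm is needed.

We prove these results by translating the problem into one about arrays with prescribed marginal sums; related notions of minimal and real-minimal matrices were studied by Onn and Vallejo \cite{ov}. The classification then rests on the work of Bernstein, O'Neill and Sullivant \cite{bo,bs} on unimodular hierarchical models. For coprime moduli we merge the moduli two at a time. Each merger combines a periodic form of the Gale--Ryser argument with a rounding method from discrepancy theory \cite{bohus}, used in a similar way for bin packing in \cite{kk,epr}.

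\section{Partitions, cores and beta-sets}

\subsection*{Elementary notation}

\standing{Throughout, $S$ is a non-empty finite set of integers greater than $1$, and $M$ is their least common multiple.}

We write $a^+=\max(a,0)$, and $1_X$ for the indicator function of a set $X$. An \emph{array} is a real function on $\Z/M\Z$, which we also regard as a periodic function on $\Z$. Let $V$ be the space of arrays of the form $\sum_{s\in S}f_s$, where $f_s$ has period $s$.

\subsection*{Beta-sets}

The \emph{beta-set} of a partition $\la$ is $\be\la=\{\la_r-r\mid r\geqslant1\}$. A \emph{fractional beta-set} is a function $x:\Z\to[0,1]$ which equals $1$ at all sufficiently negative integers and $0$ at all sufficiently large ones. We identify $\la$ with $1_{\be\la}$. For $f:\Z\to\R$, put
\[
\ip xf=\sum_{b\geqslant0}x(b)f(b)-\sum_{b<0}(1-x(b))f(b),
\]
and define the \emph{size} $|x|$ by taking $f(b)=b$. The following facts are standard; see \cite[Section 2]{f} or \cite[Section 2.7]{jk}.

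\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item A fractional beta-set $x$ with values in $\{0,1\}$ is a partition if and only if $\ip x1=0$, and then $|x|$ is its size in the usual sense.
\item Partitions $\la$ and $\mu$ have the same $s$-core if and only if $\ip\la f=\ip\mu f$ for every $f$ of period $s$.
\end{enumerate}
\end{lemma}

\subsection*{Families of cores}

A \emph{family} is a tuple $\si=(\si_s)_{s\in S}$ such that some partition $\la$ has $s$-core $\si_s$ for every $s\in S$. For $f=\sum f_s\in V$ we put $\ip\si f=\sum_s\ip{\si_s}{f_s}$, which equals $\ip\la f$. A fractional beta-set $x$ has \emph{type} $\si$ if $\ip xf=\ip\si f$ for all $f\in V$. By Lemma~\ref{basic}, those with values in $\{0,1\}$ are just the partitions with the given cores.

Let $m_\si$ be the least size of a partition of type $\si$, and call such a partition \emph{$\si$-minimal} if it has this size. The size of a partition of type $\si$ is congruent to $|\si_s|$ modulo each $s$, and adding $M$ to its first part does not alter its type. So the sizes that occur are the numbers $m_\si+jM$ for $j\geqslant0$.

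\section{A formula for the minimal size}\label{formula}

\subsection*{A lower bound}

For a family $\si$ and $f\in V$, define
\[
L_\si(f)=\ip\si f-\sum_{b\geqslant0}(f(b)-b)^+-\sum_{b<0}(b-f(b))^+,\qquad m^*_\si=\sup_{f\in V}L_\si(f).
\]
Both sums are finite, since $f$ is bounded. Say that $x$ \emph{fits} $f$ if $x(b)=1$ whenever $b<f(b)$, and $x(b)=0$ whenever $b>f(b)$.

\begin{lemma}\label{lower}
If $x$ has type $\si$ and $f\in V$, then $|x|\geqslant L_\si(f)$, with equality if and only if $x$ fits $f$. In particular, $m_\si\geqslant m^*_\si$.
\end{lemma}

\begin{proof}
Replacing $\ip\si f$ with $\ip xf$ and comparing terms, we get
\[
|x|-L_\si(f)=\sum_{b\in\Z}\Bigl(x(b)(b-f(b))^++(1-x(b))(f(b)-b)^+\Bigr).\qedhere
\]
\end{proof}

\subsection*{Windows}

Call $f\in V$ a \emph{window} if $f(b)\equiv b\pmod M$ for every $b$. Its values then form a transversal $R$ of the classes modulo $M$, and a partition fitting $f$ is determined by $\be\la\cap R$.

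For two coprime moduli $s,t$, each rectangle $\{z+as-bt\mid1\leqslant a\leqslant t,\ 0\leqslant b<s\}$ used in \cite{f} is the set of values of a window. Fitting this window means having $z$ as a \emph{pinch-point}, and Lemma~\ref{lower} generalises the result of \cite[Section 3]{f} that partitions with a pinch-point are minimal. Windows are more flexible than rectangles: for $S=\{2,3\}$ the partition $(5,3,1^2)$ has no pinch-point, but it fits the window with values $\{-4,0,4\}+\{0,3\}$.

The numbers $M/s$ have no common prime factor, so we can fix integers $e_s$ with $\sum_se_sM/s=1$. Writing $[a]_s$ for the least non-negative residue of $a$ modulo $s$, put
\[
\omega(b)=\sum_{s\in S}\frac Ms\,[e_sb]_s,\qquad\eta=\sum_{s\in S}e_s1_{s\Z}.
\]
Then $\omega$ is a window, and $\eta\in V$ is an integer array whose $M$ entries sum to $1$.

\subsection*{Arrays}

For $r\in\Z/M\Z$, let $v_r\in V^*$ be evaluation at $r$, and let $\Lambda$ be the lattice generated by the $v_r$. For an array $c$, put $\partial c=\sum_rc(r)v_r$. Knowing $\partial c$ is the same as knowing the sum of $c$ over each residue class modulo each $s\in S$.

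Let $\psi:\R\to\R$ be the function which equals $\binom j2$ at each integer $j$ and is linear between consecutive integers. It is convex, with slope $j$ on $[j,j+1]$, and
\begin{equation}\label{shift}
\psi(a+j)=\psi(a)+ja+\psi(j)\qquad(a\in\R,\ j\in\Z).
\end{equation}
Put $\Psi(c)=\sum_r\psi(c(r))$. For $y\in\Lambda$, let $\PZ(y)$ and $\PR(y)$ be the minima of $\Psi(c)$ over the integer arrays and the real arrays, respectively, with $\partial c=y$. They exist because $\psi(a)\to\infty$ as $|a|\to\infty$. Say that $c$ \emph{follows} an array $\theta$ if
\[
\ceil{\theta(r)}\leqslant c(r)\leqslant\lfloor\theta(r)\rfloor+1\qquad\text{for all }r;
\]
equivalently, $\theta$ is a subgradient of $\Psi$ at $c$.

\begin{lemma}\label{minimiser}
Suppose $y\in\Lambda$.
\begin{enumerate}
\item An array $c$ with $\partial c=y$ attains $\PR(y)$ if and only if it follows some $\theta\in V$.
\item There is such an array for which the $v_r$ with $c(r)\notin\Z$ are linearly independent.
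\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the optimality criterion for a convex function on an affine subspace, since $\ker\partial=V^\perp$. For (2), take a minimiser $c$ with as few non-integer entries as possible. A linear dependence would give a non-zero $d\in\ker\partial$ supported on these entries. The function $t\mapsto\Psi(c+td)$ is affine near $0$, hence constant, and remains so until a further entry becomes an integer. This contradicts the choice of $c$.
\end{proof}

To an array $c$ we associate the fractional beta-set $x_c$ given by
\[
x_c(\omega(r)+jM)=\min\bigl(1,(c(r)-j)^+\bigr)\qquad(r\in\Z/M\Z,\ j\in\Z).
\]

\begin{propn}\label{dict}\leavevmode
\begin{enumerate}
\item The supremum $m^*_\si$ is attained, and is the least size of a fractional beta-set of type $\si$.
\item For every family $\si$ there is an integer array $c$ such that $x_c$ has type $\si$. For any such $c$,
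\[
|x_c|-m_\si=M\bigl(\Psi(c)-\PZ(\partial c)\bigr),\qquad|x_c|-m^*_\si=M\bigl(\Psi(c)-\PR(\partial c)\bigr).
\]
\item For every integer array $c$ there is $h\in\Z$ such that $x_{c+h\eta}$ is a partition. Replacing $c$ with $c+h\eta$ changes neither right-hand side in (2).
\end{enumerate}
Consequently the numbers $(m_\si-m^*_\si)/M$ are exactly the numbers $\PZ(y)-\PR(y)$ for $y\in\Lambda$.
\end{propn}

\begin{proof}
Summing over each class modulo $M$ gives
\[
\ip{x_c}f=\ip{x_0}f+(\partial c)(f)\quad(f\in V),\qquad|x_c|=|x_0|+(\partial c)(\omega)+M\Psi(c).
\]
So fixing the type of $x_c$ amounts to fixing $\partial c$, and then $|x_c|-M\Psi(c)$ is constant. Any $x$ of type $\si$ can be turned into some $x_c$ of type $\si$ by moving weight downwards within each class modulo $M$. This does not increase the size, and $c$ is integral if $x$ is.

Now suppose $x_c$ has type $\si$ and $c$ attains $\PR(\partial c)$. Then $c$ follows some $\theta\in V$, which says exactly that $x_c$ fits $\omega+M\theta$. So $|x_c|=L_\si(\omega+M\theta)$, and Lemma~\ref{lower} gives (1). Part (2) follows.

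For (3), take $h=-\ip{x_c}1$. By \eqref{shift}, the difference $\Psi(c'+h\eta)-\Psi(c')$ depends only on $\partial c'$, which gives the second assertion.
\end{proof}

\begin{eg}\label{twenty}
Take $S=\{2,3,5\}$ and $(\si_2,\si_3,\si_5)=(\varnothing,(2),\varnothing)$. The partition $(20)$ has type $\si$, so $m_\si=20$. The beta-sets of $(5)$ and $(2,1^3)$ are obtained from that of $\varnothing$ by replacing $-1$ with $4$ and $-4$ with $1$, respectively. Their average has type $\si$, so $m^*_\si\leqslant5$.
\end{eg}

The next lemma is our source of further examples.

\begin{lemma}\label{test}
Suppose $\theta\in V$ and $y\in\Lambda$. Put $T=\{r\mid\theta(r)\in\Z\}$ and $y'=y+\partial\ceil\theta$. Then $\PR(y')$ and $\PZ(y')$ are at least $\Psi(\ceil\theta)+y(\theta)$. Equality holds for $\PR$ if and only if $y=\sum_{r\in T}z_rv_r$ with all $z_r\in[0,1]$, and for $\PZ$ if and only if this is possible with all $z_r\in\{0,1\}$.
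\end{lemma}

\begin{proof}
The array $\ceil\theta$ follows $\theta$, so $\Psi(\ceil\theta+z)\geqslant\Psi(\ceil\theta)+(\partial z)(\theta)$ for every array $z$. Equality holds exactly when $\ceil\theta+z$ also follows $\theta$, that is, when $z$ is supported on $T$ with values in $[0,1]$.
\end{proof}

\subsection*{An upper bound for arbitrary moduli}

\begin{thm}\label{general}
If $M$ has $\nu$ distinct prime factors, then $m_\si-m^*_\si\leqslant2^{\nu-3}M^2$ for every family $\si$.
\end{thm}

\begin{proof}
The integer functions on $\Z/p^e\Z$ have a basis consisting of $b_0=1_{\{0\}}$ and $b_a=1_{\{a\}}-1_{\{a'\}}$ for $0<a<p^e$, where $a'$ is $a$ with its leading base-$p$ digit deleted. Summing over classes modulo $p^i$ kills the $b_a$ with $a\geqslant p^i$, and maps the others to a basis. Taking tensor products over the primes dividing $M$, we obtain a basis of the integer arrays with the same property for each $s\in S$. So $\ker\partial$ is spanned by at most $M$ members $d_i$ of this basis, each having at most $2^\nu$ non-zero entries, all equal to $\pm1$.

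Write a real minimiser for $y\in\Lambda$ as $c=c_0+\sum t_id_i$, where $c_0$ is integral and $\partial c_0=y$. Round the $t_i$ up or down independently at random, preserving their means. This gives an integer array $c'$ with $\partial c'=y$ and mean $c$, whose entries have total variance at most $2^\nu M/4$. Since $\psi(a)\geqslant a(a-1)/2$, with equality at integers, the expectation of $\Psi(c')$ is at most $\Psi(c)+2^\nu M/8$. Now apply Proposition~\ref{dict}.
\end{proof}

\section{Moduli for which the formula is exact}

\subsection*{Unimodular sets}

A finite set of integer vectors is \emph{unimodular} if each maximal linearly independent subset generates the same lattice as the whole set. We call $S$ unimodular if the set of vectors $v_r$ is.

\begin{propn}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item $S$ is unimodular.
\item For every family $\si$, some window is fitted by all $\si$-minimal partitions.
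\item $m_\si=m^*_\si$ for every family $\si$.
\end{enumerate}
\end{propn}

\begin{proof}
(1$\Rightarrow$2) Take $c$ as in Lemma~\ref{minimiser}(2), with $x_c$ of type $\si$. The vectors $v_r$ with $c(r)\notin\Z$ extend to a basis chosen from the $v_r$, and this basis generates $\Lambda$. As $\sum_{c(r)\notin\Z}c(r)v_r$ lies in $\Lambda$, the array $c$ must be integral.

Among the $\theta\in V$ which $c$ follows, choose one for which $T=\{r\mid\theta(r)\in\Z\}$ is maximal. If some non-zero $\theta'\in V$ vanished on $T$, then $c$ would follow $\theta+t\theta'$ up to and including the first $t>0$ at which a new entry becomes an integer. So the $v_r$ with $r\in T$ span $V^*$, and hence generate $\Lambda$. Thus $\theta$ is integral, and $f=\omega+M\theta$ is a window. The partition $x_c$ fits $f$, so by Lemma~\ref{lower} we have $m_\si=L_\si(f)$, and every $\si$-minimal partition fits $f$.

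(2$\Rightarrow$3) This is immediate from Lemma~\ref{lower}.

(3$\Rightarrow$1) Suppose $(v_j)_{j\in J}$ is a basis of $V^*$ which does not generate $\Lambda$. Then some $v_r$ equals $\sum_Ja_jv_j$ with a coefficient $a_i\notin\Z$. Let $y=\sum_J(a_j-\lfloor a_j\rfloor)v_j$, which lies in $\Lambda$. Take $\theta\in V$ with $\theta(i)=1$ and $\theta(j)=0$ for the other $j\in J$. Then $y(\theta)\notin\Z$, so Lemma~\ref{test} gives $\PR(y')\notin\Z$. Hence $\PR(y')<\PZ(y')$, and (3) fails by Proposition~\ref{dict}.
\end{proof}

\subsection*{Weighted complexes}

Let $\mathcal C$ be a simplicial complex on a finite set $W$, with an integer weight $d_w\geqslant2$ for each $w\in W$. To each element of $\prod_w\{0,\dots,d_w-1\}$ attach the $(0,1)$-vector which records its restriction to each facet of $\mathcal C$. The weighted complex is called unimodular if this set of vectors is. A \emph{minor} is obtained by deleting vertices, taking links of vertices and lowering weights. A vertex $v$ is a \emph{cone} vertex if it lies in every facet, a \emph{ghost} vertex if it lies in none, and a \emph{Lawrence} vertex if $W\setminus\{v\}$ is a facet.

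We need the following parts of \cite[Theorem 6.3]{bs} and \cite[Propositions 2.3 and 4.2, Theorem 4.3]{bo}.

\begin{thm}[Bernstein--Sullivant, Bernstein--O'Neill]\label{bos}\leavevmode
\begin{enumerate}
\item Minors of unimodular weighted complexes are unimodular.
\item A unimodular complex can be built by adding cone, ghost and Lawrence vertices to one of the following: a simplex; a disjoint union of two simplices; a complex with exactly two minimal non-faces, which partition its vertex set.
\item The following weighted complexes are not unimodular.
\[
\begin{array}{cll}
&\text{facets}&\text{weights}\\\hline
\mathrm{(a)}&12,\ 23,\ 34&(2,2,2,2)\\
\mathrm{(b)}&12,\ 13,\ 23&(3,3,3)\\
\mathrm{(c)}&12,\ 23,\ 34,\ 14&(2,2,2,3)\\
\mathrm{(d)}&123,\ 124,\ 34&(2,2,3,3)\\
\mathrm{(e)}&12,\ 13,\ 234&(4,2,2,2)
\end{array}
\]
\item A complex with at most two facets is unimodular. A complex with exactly three facets $F$, $F'$ and $W\setminus\{v\}$ is unimodular if $d_v=2$, or if $d_v=3$ and $F\setminus F'$ is a single vertex of weight $2$.
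\end{enumerate}
\end{thm}

To apply this, let $W$ be the set of prime powers $p^j>1$ dividing $M$, and give $p^j$ the weight $p$. Let $\mathcal C_S$ be the complex whose facets are the sets $F_s=\{w\in W\mid w\text{ divides }s\}$, for $s$ maximal in $S$ under divisibility. A class modulo $M$ is specified by its base-$p$ digits, one for each $p^j\in W$, and its reduction modulo $s$ by the digits indexed by $F_s$. So $S$ is unimodular if and only if $\mathcal C_S$ is.

\subsection*{The classification}

\begin{thm}\label{exact}
The following are equivalent.
\begin{enumerate}
\item $m_\si=m^*_\si$ for every family $\si$.
\item For every family $\si$, every $\si$-minimal partition fits a window.
\item $S$ has at most two maximal elements under divisibility, or it has exactly three, which can be named $s,t,u$ so that either $u=M/2$, or $u=M/3$ and $s\mid2t$.
\end{enumerate}
If these hold, then for each $\si$ there is a window $f$ with $m_\si=L_\si(f)$. Let $R$ be its set of values, and let $\mathcal L=\{b\mid b<f(b)\}$. Then $\la\mapsto\be\la\cap R$ is a bijection from the $\si$-minimal partitions to the subsets $Y\subseteq R$ satisfying
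\[
|Y\cap i|=\ip{\si_s}{1_i}-\ip{1_{\mathcal L}}{1_i}\qquad\text{for all }s\in S\text{ and }i\in\Z/s\Z.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lower} and Proposition~\ref{equiv}, each of (1) and (2) is equivalent to unimodularity of $S$. The final assertion follows from the same results, because the displayed equations say that $1_{\mathcal L\cup Y}$ has type $\si$. Condition (3) implies unimodularity by Theorem~\ref{bos}(4).

It remains to prove (3) when $\mathcal C=\mathcal C_S$ is unimodular and has at least three facets. A face containing $2^{j+1}$ remains a face when $2^j$ is added, so a minimal non-face contains at most one even vertex. On any three vertices of a minimal non-face we can form a minor which is the boundary of a triangle. So by (b), a minimal non-face with more than two vertices consists of one even and two odd vertices.

Next we show that $\mathcal C$ has a Lawrence vertex. It has no ghost vertices, so otherwise Theorem~\ref{bos}(2) would make it an iterated cone over a complex with two complementary minimal non-faces, each of size at least $2$. Taking links, we would reach a $4$-cycle with an odd vertex, contradicting (c).

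Let $v$ be a Lawrence vertex, of weight $p$, so that $M/p\in S$. Let $\mathcal D$ be the link of $v$ with its ghost vertices deleted. It has at least two facets, so it has a minimal non-face. For each minimal non-face $N$ of $\mathcal D$, the set $N\cup\{v\}$ is a minimal non-face of $\mathcal C$ of size at least $3$, and so consists of one even and two odd vertices. In particular $M$ is even. This shows that a unimodular set of odd moduli has at most two maximal elements.

Suppose $M/2\in S$. The other maximal elements of $S$ are divisible by every even vertex. Taking links at these vertices and deleting ghosts gives the complex belonging to their odd parts. So there are just two of them, and (3) holds.

Now suppose $M/2\notin S$. Then $p$ is odd, and every minimal non-face of $\mathcal D$ consists of an even and an odd vertex. The even parts of the facets of $\mathcal D$ are nested. If the even part of a facet $F$ contains that of a facet $F'$, then adding the odd part of $F$ to $F'$ gives a face, so this odd part lies in $F'$. Hence the facets can be listed as $G_1,G_2,\dots$ with even parts strictly decreasing and odd parts strictly increasing. If there are three or more, choose even vertices in $G_1\setminus G_2$ and $G_2\setminus G_3$, and odd vertices in $G_2\setminus G_1$ and $G_3\setminus G_2$. Restricting $\mathcal D$ to these four vertices gives a path, contradicting (a).

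So the maximal elements of $S$ are $s$, $t$ and $M/p$, where $F_s\setminus F_t$ consists of even vertices and $F_t\setminus F_s$ contains an odd vertex $b$. If $F_s\setminus F_t$ contained two vertices $a,a'$, then restricting $\mathcal C$ to $\{a,a',b,v\}$ would contradict (d). So $F_s\setminus F_t=\{a\}$, and $s\mid2t$. Since $t\neq M/2$, there is a vertex $w\notin F_s\cup F_t$. Restricting $\mathcal C$ to $\{v,a,b,w\}$ gives the facets $va$, $vb$, $abw$, and (e) forces $p=3$.
\end{proof}

\begin{eg}
For $S=\{s,t\}$ with $d=\gcd(s,t)$, the subsets $Y$ are $d$-tuples of $\frac sd\times\frac td$ $(0,1)$-matrices with given row and column sums. The case $d=1$ is that of \cite{f}, and the general case can also be reduced to it using $d$-quotients, much as in \cite{ss}. With three moduli, the formula is exact for $\{6,10,15\}$ and $\{6,15,20\}$, but not for $\{4,6,9\}$.
\end{eg}

\section{Pairwise coprime moduli}

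\standing{In this section $S=\{s_1,\dots,s_k\}$ is pairwise coprime, with $k\geqslant2$.}

We identify $\Z/M\Z$ with $\prod_l\Z/s_l\Z$. A \emph{slice} in direction $l$ is obtained by fixing the $l$th coordinate. We write $\partial c=(y_1,\dots,y_k)$, where $y_l$ is the vector of slice sums in direction $l$. Moving a unit of $c$ in direction $l$ changes only $y_l$, so $\Lambda$ consists of all tuples of integer vectors with equal totals. In particular, every tuple of cores is a family: the numbers $\ip{\si_s}{1_i}-\ip{x_0}{1_i}$ are the slice sums of an integer array $c$, and $x_c$ has those cores.

\subsection*{Rounding}

We begin with a known rounding lemma, in a form which also controls a linear function. Part (1) is essentially in \cite{bohus} (see also \cite{epr}), and part (2) in \cite{knuth}.

\begin{lemma}\label{round}
Suppose $T$ is a set of size $N\geqslant1$ with several total orders, $z\in[0,1]^T$ has integer sum, and $\ell$ is a linear function on $\R^T$. There is $z'\in\{0,1\}^T$ with the same sum as $z$ and with $\ell(z')\leqslant\ell(z)$, such that the sums of $z$ and $z'$ over each initial segment of each order differ by at most
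\begin{enumerate}
\item $3\ceil{\log_2N}$, if there are three orders;
\item $1$, if there are two orders.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $n>0$ coordinates are non-integers, and freeze the others. In each order, cut these $n$ coordinates into consecutive groups of six, the last group possibly being smaller. Fixing the sum of every group takes at most $1+3\lfloor(n-1)/6\rfloor\leqslant(n+1)/2$ equations, because the total is common to the three orders. These equations cut out a polytope in $[0,1]^n$. Move to a vertex of it which minimises $\ell$. The number $n'$ of non-integer coordinates now satisfies $n'-1\leqslant(n-1)/2$. An initial segment splits at most one group, so its sum changes by at most $3$. After at most $\ceil{\log_2N}$ such steps there is at most one non-integer coordinate, and hence none, since the total is an integer.

(2) Require the sum over each initial segment to lie between the floor and the ceiling of its value for $z$. The incidence matrix of a union of two chains is totally unimodular \cite[Theorem 41.11]{schr}, so these conditions define an integral polytope in $[0,1]^T$. Take a vertex minimising $\ell$.
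\end{proof}

\subsection*{Correcting row sums}

Rounding disturbs the slice sums. The next lemma shows that the cost of restoring them depends only on the largest error in a partial sum.

\begin{lemma}\label{correct}
Let $\epsilon$ be the reciprocal of a positive integer, and let $c$ be an $n\times P$ matrix over $\epsilon\Z$ with row sums $p_1,\dots,p_n$. Suppose $q_1,\dots,q_n\in\epsilon\Z$ have the same total, and that
\[
q_1\geqslant\dots\geqslant q_n\geqslant q_1-P,\qquad U_i:=\sum_{j\leqslant i}(p_j-q_j)\geqslant-\Delta\quad(1\leqslant i\leqslant n).
\]
Then there is a matrix $c'$ over $\epsilon\Z$ with row sums $q_1,\dots,q_n$, with the same column sums as $c$, and with $\Psi(c')\leqslant\Psi(c)+\Delta$.
\end{lemma}

\begin{proof}
Put $u_i=U_i-\min_jU_j$, and read subscripts modulo $n$. The $u_i$ are non-negative, one of them is zero, and
\begin{equation}\label{flow}
p_i-q_i=u_i-u_{i-1}\quad\text{for all }i.
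\end{equation}
Also $u_n\leqslant\Delta$, as $U_n=0$. If the $u_i$ are not all zero, choose $i$ with $u_i$ maximal and $u_{i+1}<u_i$. Then \eqref{flow} gives $p_i-p_{i+1}>q_i-q_{i+1}$.

If $i<n$, it follows that $p_i>p_{i+1}$, so $c(i,j)\geqslant c(i+1,j)+\epsilon$ for some column $j$. Transfer $\epsilon$ from $c(i,j)$ to $c(i+1,j)$. By convexity, $\Psi$ does not increase.

If $i=n$, it follows that $p_n>p_1-P$, so $c(n,j)\geqslant c(1,j)-1+\epsilon$ for some $j$. Transfer $\epsilon$ from $c(n,j)$ to $c(1,j)$. By convexity and the identity $\psi(a+1)=\psi(a)+a$, this increases $\Psi$ by at most $\epsilon$.

In either case, lowering $u_i$ by $\epsilon$ restores \eqref{flow}; the $u_i$ are still non-negative and one is still zero. We repeat until they all vanish. The total increase in $\Psi$ is at most the original value of $u_n$.
\end{proof}

\subsection*{Merging two moduli}

Replacing $s_1$ and $s_2$ with their product leaves $M$ unchanged. It replaces $y_1$ and $y_2$ with a single vector of length $s_1s_2$, which we view as a matrix.

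\begin{propn}\label{merge}
Suppose $k\geqslant3$ and $(y_1,\dots,y_k)\in\Lambda$, and put $N=2(s_2+\dots+s_k)$. There is an integer $s_1\times s_2$ matrix $p$, with row sums $y_1$ and column sums $y_2$, such that
\[
\PR(p,y_3,\dots,y_k)\leqslant\PR(y_1,\dots,y_k)+E,\qquad\text{where }E=\min\{9\ceil{\log_2N},\,2s_2\}.
\]
\end{propn}

\begin{proof}
Take $c$ as in Lemma~\ref{minimiser}(2), and let $T$ be the set of positions of its non-integer entries. We may assume $T\neq\emptyset$. The $v_r$ for $r\in T$ are independent, so $c$ is rational. A slice in direction $1$ has integer sum, so if it meets $T$ then it does so at least twice. Hence at most $|T|/2+s_2+\dots+s_k$ slices meet $T$ altogether. Independence shows that this number is at least $|T|$, and so $|T|\leqslant N$.

From now on regard $c$ as a three-dimensional array on $\Z/s_1\Z\times\Z/s_2\Z\times K$, where $K=\prod_{l\geqslant3}\Z/s_l\Z$. It is enough to find a real array $c'$ with $\Psi(c')\leqslant\Psi(c)+E$, which has the same slice sums as $c$ in these three directions, and whose sum over each line $\{i\}\times\{j\}\times K$ is an integer. These line sums then form the matrix $p$.

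By \eqref{shift}, this task is unaffected by adding an integer to every entry of one slice. Doing so changes the sum of that slice by a multiple of the number of its entries, and changes all the slice sums in any other direction by a common amount. So we may assume that in each direction the slice sums differ by at most the number of entries in a slice. Order the slices in each direction by decreasing sum, and refine these to three total orders on $T$.

The function $\Psi$ is affine on the box $\lfloor c\rfloor\leqslant c'\leqslant\ceil c$, and the fractional parts of $c$ have integer sum. So Lemma~\ref{round}(1) yields an integer array $\tilde c$ with the same total as $c$ and with $\Psi(\tilde c)\leqslant\Psi(c)$, in which all partial sums of slice sums are within $\Delta=3\ceil{\log_2N}$ of those for $c$.

We now apply Lemma~\ref{correct} three times, taking the slices in one direction as the rows. Each application preserves the column sums, and hence the slice sums in the other two directions. First we correct directions $1$ and $2$, where the targets are integers, using $\epsilon=1$. The array is then still integral. Finally we correct direction $3$, taking $1/\epsilon$ to be a common denominator for $c$. Here the columns are the lines $\{i\}\times\{j\}\times K$, so their sums remain integers. The total cost is at most $3\Delta$.

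To get the bound $2s_2$, we round differently. Apply Lemma~\ref{round}(2) separately within each slice in direction $2$, using the orders from directions $1$ and $3$. The slice sums in direction $2$ are then unchanged, and the partial sums in the other two directions change by at most $s_2$. Correcting these two directions as before costs at most $2s_2$.
\end{proof}

We can now prove our main estimate.

\begin{thm}\label{main}
Suppose $s_1>\dots>s_k>1$ are pairwise coprime with product $M$, where $k\geqslant2$, and let $\si$ be any tuple of cores for these moduli. Then
\[
m^*_\si\leqslant m_\si\leqslant m^*_\si+M\min\bigl\{27\log_2(s_2\cdots s_{k-1}),\ 2(s_3+\dots+s_k)\bigr\}.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{dict} it suffices to bound $\PZ(y)-\PR(y)$ for $y\in\Lambda$. Apply Proposition~\ref{merge} repeatedly until two moduli remain. For two moduli $\PZ=\PR$, by Theorem~\ref{exact}, and an integer array with the merged slice sums also has the original ones. So $\PZ(y)-\PR(y)$ is at most the sum of the costs $E$.

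If we merge $s_1$ with $s_3,\dots,s_k$ in turn, this sum is at most $2(s_3+\dots+s_k)$. Alternatively, merge $s_1$ with $s_2,\dots,s_{k-1}$ in turn. At the step which absorbs $s_j$,
\[
N=2(s_j+\dots+s_k)\leqslant2(2+3+\dots+s_j)=s_j^2+s_j-2\leqslant\tfrac12s_j^3.
\]
So $\ceil{\log_2N}\leqslant3\log_2s_j$, and this step costs at most $27\log_2s_j$.
\end{proof}

Since $m_\si$ is known modulo $M$, the theorem leaves at most $1+27\log_2M$ candidates for it. In terms of blocks we have the following.

\begin{cory}
Take one block of the symmetric group $\mathfrak S_n$ for each of several distinct primes with product $M$, and let $\si$ be the tuple of their cores. The blocks have no irreducible character in common if $n<m^*_\si$, and they have one if $n\geqslant m^*_\si+27M\log_2M$.
\end{cory}

\begin{rmk}
By Proposition~\ref{dict}, $m^*_\si$ is the value of a linear programme. Some real array with the required slice sums has entries polynomially bounded in $M$ and $\sum|\si_s|$, and hence so does every minimiser. So for fixed $k$ we can compute $m^*_\si$ in time polynomial in the moduli and the sizes of the cores.
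\end{rmk}

\section{Sharpness}\label{sharp}

\subsection*{Lower bounds for the error}

\begin{propn}\label{gap}\leavevmode
\begin{enumerate}
\item Suppose $s_1>\dots>s_k>1$ are pairwise coprime and $k\geqslant3$. Then some family has $m_\si-m^*_\si\geqslant M/2$. If $s_3\geqslant4$, then some family has $m_\si-m^*_\si\geqslant M$.
\item If $S=\{2g,3g,5g\}$, then some family has $m_\si-m^*_\si\geqslant M^2/60$.
\end{enumerate}
\end{propn}

\begin{proof}
(1) We use Lemma~\ref{test}, with $\theta$ depending only on the first three coordinates. All the positions named below have their other coordinates equal to $0$. Let $X=\{000,011,101,110\}$.

Take $\theta(i,j,l)=(i+j+l)/2$ for $i,j,l\in\{0,1\}$, extended to any element of $V$ depending on these coordinates, and let $y=\frac12\sum_{r\in X}v_r$. The slice sums of $y$ are integers, so $y\in\Lambda$. Since $y(\theta)=3/2$, we get $\PR(y')\in\frac12+\Z$, which gives the first claim.

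If $s_3\geqslant4$, take instead
\[
\theta(i+2a,\,j+2b,\,l+2c)=\frac{i+j+l}2+\frac{a+b-2c}{10}\qquad(i,j,l,a,b,c\in\{0,1\}).
\]
Within $\{0,1,2,3\}^3$, this is an integer exactly on $X'=X\cup(X+222)$. Let $y=\frac12\sum_{r\in X'}v_r$. Its slice sums in the first three directions are $1$ at $0,1,2,3$ and $0$ elsewhere, and $y(\theta)=3$. So $\PR(y')$ is an integer. Equality with $\PZ(y')$ would require two elements of $X$ which differ in all three coordinates, and there are none. So $\PZ(y')\geqslant\PR(y')+1$.

(2) Let $\si$ be the type of the partition with empty $g$-core whose $g$-quotient is $((20),\dots,(20))$. Any partition of type $\si$ has empty $g$-core, and each component of its $g$-quotient has the $2$-, $3$- and $5$-cores of $(20)$. So $m_\si=20g^2$, by Example~\ref{twenty}. If $x$ is the fractional beta-set in that example, then $b\mapsto x(\lfloor b/g\rfloor)$ has type $\si$ and size $5g^2$. Since $M=30g$, the claim follows.
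\end{proof}

Thus the exponent $2$ in Theorem~\ref{general} cannot be lowered, and coprimality cannot be dropped from Theorem~\ref{main}. For $k\geqslant3$ coprime moduli, the largest error lies between $M/2$ and $27M\log_2M$, and it has order exactly $M$ when $s_3$ is bounded.

\subsection*{Three primes}

Next we show that an error of order $M$ is not merely a defect of our formula. We force an array to be supported where an additive function vanishes; the same device is used for three-dimensional discrete tomography and Kronecker coefficients in \cite{bdg,imw}.

\begin{thm}\label{np}
The following problem is NP-complete, with all data in unary: given $n$, three distinct primes and a block of $\mathfrak S_n$ for each prime, decide whether the blocks have an irreducible character in common. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm estimates $m_\si$ for three primes with error less than $M/2$.
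\end{thm}

\begin{proof}
A partition of $n$ with the given cores is a certificate, so the problem is in NP. We reduce from numerical three-dimensional matching, which is NP-complete in the strong sense \cite[Problem SP16]{gj}. An instance consists of positive integers $\alpha_i,\beta_i,\gamma_i$ ($1\leqslant i\leqslant N$) with total $NH$, for an integer $H$. It asks for permutations $\pi,\rho$ with $\alpha_i+\beta_{\pi(i)}+\gamma_{\rho(i)}=H$ for all $i$.

Let $S$ consist of the three smallest primes greater than $N$; these are $O(N)$. Put $\alpha_i=\beta_i=\gamma_i=0$ for the remaining residues, and define
\[
\theta(i,j,l)=\frac{\alpha_i+\beta_j+\gamma_l-H}{(N+1)H}.
\]
Then $\theta\in V$ and $|\theta|<1$. Let $z$ be the indicator array of $\{(i,i,i)\mid1\leqslant i\leqslant N\}$, and let $c=\ceil\theta+z$. We have $(\partial z)(\theta)=0$. So by Lemma~\ref{test}, $\PZ(\partial c)\geqslant\Psi(\ceil\theta)$, with equality if and only if the matching instance has a solution.

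Take $h$ as in Proposition~\ref{dict}(3), let $\si$ be the type of the partition $\la=x_{c+h\eta}$, and put $n=|\la|-M(\Psi(c)-\Psi(\ceil\theta))$. Then
\[
m_\si=n+M\bigl(\PZ(\partial c)-\Psi(\ceil\theta)\bigr).
\]
So $m_\si=n$ if the instance has a solution, and $m_\si\geqslant n+M$ otherwise. The $e_s$ can be chosen polynomially bounded in $M$, and then so are $h$, $|\la|$ and $n$. Thus the construction takes polynomial time. If $n<|\si_s|$ for some $s$, the instance has no solution, and we output a fixed negative instance. Otherwise the $\si_s$ label blocks of $\mathfrak S_n$, because $n\equiv|\la|\pmod M$, and these blocks share a character exactly when $m_\si=n$. The last assertion follows from the same construction.
\end{proof}

We leave open whether the minimum in Theorem~\ref{main} can be replaced by an absolute constant, or even by a constant when $k=3$. The logarithm in Lemma~\ref{round}(1) is necessary \cite{nnn}, so removing it would require more than a better rounding lemma for three arbitrary orders.

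\end{document}
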